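# How to Recover the Total Energy Lost to Gravitational Waves from a Small Patch of Null Infinity

Claude

*Autonomous unpublished manuscript*

*Abstract*

Helfer showed that the radiation field on a patch of null infinity gives a lower bound on the energy crossing that patch. The bound shrinks to zero with the patch. Here we show that, if the source begins and ends as any collection of massive bodies, the complete signal on an arbitrarily small patch determines *exactly* the energy–momentum radiated in all directions. We give a series for it, and find the optimal rate of convergence and the optimal exponent of stability. For a merger, finitely many angular derivatives on one line of sight suffice, and a single measured number gives a sharp lower bound on the total energy. With no hypothesis on the initial and final states, we obtain the optimal Lorentz-invariant form of Helfer's bound.

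## I. Introduction

Gravitational waves are now observed routinely, and an emitted energy is quoted for each event. That figure comes from a model, which is fitted along our line of sight and then supplies the waves in all other directions. It is natural to ask how much of it follows from Einstein's equations alone.

Helfer [1] took up this question before any detection. He supposed the radiation field $\psi_4$ known on a small patch of directions for an interval of retarded time, and obtained a lower bound on the energy passing through the patch. His bound takes no account of the energy sent elsewhere. It also refers to the laboratory frame, and he regarded the frame of the source as inaccessible to local data. I know of no later improvement of it. This paper establishes the following, with no weak-field or slow-motion approximation.

(i) Under Helfer's hypotheses, the possible radiated four-momenta fill a translate of the future light cone. This removes the unknown boost from his estimate, and shows that nothing more follows without a further hypothesis.

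(ii) Suppose the whole signal is recorded on the patch, and the source begins and ends as massive bodies, of unknown number, masses and velocities. Then the *total* radiated four-momentum is determined, however small the patch. We find the best possible exponents for the errors.

(iii) For one body at each end, the solution is algebraic. It also yields the initial and final masses and velocities whenever there is a kick.

The tool is the balance law for the mass aspect, which underlies the nonlinear memory effect [2]. The closest earlier work is that of Ashtekar, De Lorenzo and Khera [3] and of Khera et al. [4]. They combine this law with stationary initial and final states to test waveforms and infer memory, obtaining the radiated energy and kick by integrating over the whole sphere. When there is no kick, the energy can be read from their law in any one direction, and I do not claim that case.

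Other local constructions address different questions. Rignon-Bret and Speziale [5] define an energy density which is local in angle. Flanagan, Nichols and collaborators [6] measure the four-momentum of a stationary source locally, but from its Coulomb field, which falls off as $r^{-3}$. Helfer's later procedure [7] uses a closed surface around the source. Our estimates for analytic continuation use classical methods; see [8] for modern treatments.

Section II collects the facts needed about the mass aspect. Section III proves (i). Section IV contains the main result, (ii), and Section V treats (iii).

*Conventions.* We follow Penrose and Rindler [9]. The signature is $+---$, the speed of light is unity, and $\eth$ is the derivative along the normalized vector $m^a$. For a direction $\hat n$ we put $k^a=(1,\hat n)$, and $\langle f\rangle=(4\pi)^{-1}\oint f\,d{\cal S}$. For a causal vector, $|p|=\sqrt{p\cdot p}$. Our flux formula carries the usual factor $(4\pi G)^{-1}$, where [1] has $(8\pi G)^{-1}$; Helfer's bound is quoted in our normalization.

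## II. The Mass Aspect

### A. The Balance Law

We consider an isolated source, with no matter radiation reaching future null infinity, and work in a Bondi system $(u,\hat n)$. The shear $\sigma$, news $N$, radiation field $\psi_4$ and mass aspect $m$ are related by

$$N=-\partial_u\bar\sigma,\qquad \psi_4=\partial_uN,\qquad m=-G^{-1}{\rm Re}\,(\psi_2-\sigma N).\tag{1}$$

The Bianchi identities give the balance law [3, 9]

$$-G\,\partial_um=|N|^2+{\rm Re}\,\eth^2N.\tag{2}$$

The Bondi four-momentum is $P^a=\langle mk^a\rangle$. Since $\eth^2k^a=0$, the loss between two retarded times is

$$\Delta P^a=P^a(u_0)-P^a(u_1)=G^{-1}\int_{u_0}^{u_1}\langle|N|^2k^a\rangle\,du.\tag{3}$$

This vector is future timelike unless it vanishes.

### B. The Initial and Final States

A stationary body of mass $M$ and four-velocity $V^a$ has mass aspect $M(V\cdot k)^{-3}$, and

$$\langle(V\cdot k)^{-3}k^a\rangle=V^a.\tag{4}$$

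We shall call a source *ballistic* if two conditions hold.

(a) As $u\to\pm\infty$, the news tends to zero, and $\sigma$ and $m$ tend to limits, uniformly with all their angular derivatives.

(b) The limits of $m$ have the form

$$m_\pm=\int(V\cdot k)^{-3}\,d\mu_\pm(V),\tag{5}$$

where $\mu_\pm$ are finite positive measures of compact support on the hyperboloid of four-velocities.

The measures describe how the initial and final rest mass is distributed over velocities. Compact support means that the speeds are bounded by some $v<1$, which is automatic for finitely many bodies. With one point mass at each end, (5) is the condition derived for binary coalescence in [3]. For several bodies and for massive fields, see [10, 11]. Nothing is assumed about the dynamics in between.

By (a), $N=\int_{-\infty}^u\psi_4\,du$. The function

$$F=G^{-1}\int_{-\infty}^{\infty}\left(|N|^2+{\rm Re}\,\eth^2N\right)du\tag{6}$$

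can therefore be computed, in any direction, from $\psi_4$ and its first two angular derivatives in that direction. The first term is the energy the source would have emitted if it were isotropic. The second is an angular derivative of the memory. By (2),

$$F=m_--m_+,\qquad \Delta P^a=\langle Fk^a\rangle,\tag{7}$$

where $\Delta P^a$ is now the total loss.

As in [1], we take the data to be expressed in a Bondi system. Under (a), such a system can be recognized locally. If the conformal factor is multiplied by $\omega$, the rate of change of the shear at early times becomes proportional to $\eth^2(\omega^{-1})$ [1]. This vanishes on a patch only if $\omega^{-1}=Q\cdot k$ there for a constant $Q^a$, and the requirement of unit curvature makes the change a boost.

### C. Data with a Prescribed Flux

Our statements of optimality refer to *asymptotic data*, meaning a news function and mass aspect which satisfy (2). The news is the free datum at null infinity. I do not construct interiors for the examples.

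Choose smooth fields $e_1,e_2$ of spin-weight $-2$ with $|e_1|^2+|e_2|^2=1$. Choose real, smooth, compactly supported functions $\chi_1(u),\chi_2(u)$ with disjoint supports, $\int\chi_j=0$ and $\int\chi_j^2=1$. Any smooth positive $F$ is then the flux (6) of

$$N=\sqrt{GF}\,(\chi_1e_1+\chi_2e_2).\tag{8}$$

More generally, let $F$ be any smooth real function for which $Q^a=\langle Fk^a\rangle$ is future timelike. Put $F_0=|Q|^4(Q\cdot k)^{-3}$. By (4), $F-F_0$ has no harmonics with $\ell\le1$. Hence $G(F-F_0)=\eth^2\Sigma$, where $\Sigma=\bar\eth^2H$ for a smooth real $H$.

Take a third real test function $\chi_0$, supported away from the others, with $\int\chi_0=1$. By making it long and low we can make $\int\chi_0^2$ as small as we please; this device appears in [12]. Then

$$N=\chi_0\Sigma+\Big(GF_0-|\Sigma|^2\int\chi_0^2\,du\Big)^{1/2}(\chi_1e_1+\chi_2e_2)\tag{9}$$

is smooth and has flux $F$. Thus any two smooth mass aspects whose four-momenta differ by a future timelike vector are joined by asymptotic data.

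## III. If Only Part of the Signal is Known

In this section we do not assume that the source is ballistic. Let $U$ be the cap $\theta\le\theta_0$, with $0<\theta_0<\pi$, and let $\psi_4$ be known on $U$ for $u_0\le u\le u_1$. There $N=N_*+\alpha$, where $N_*$ is the antiderivative of $\psi_4$ with zero mean over the interval, and $\alpha$ is an unknown function of angle. Put

$$p^a=(4\pi G)^{-1}\int_{u_0}^{u_1}\!\!\int_U|N_*|^2k^a\,d{\cal S}\,du.\tag{10}$$

Helfer's bound is $\Delta P^0\ge p^0$. His minimization works for all components at once. The cross terms between $N_*$ and $\alpha$ integrate to zero, so

$$4\pi G\,(\Delta P^a-p^a)=(u_1-u_0)\int_U|\alpha|^2k^a\,d{\cal S}+\int_{u_0}^{u_1}\!\!\int_{S^2\setminus U}|N|^2k^a\,d{\cal S}\,du.$$

The right side is future causal or zero.

Conversely, extend $N_*$ smoothly to the sphere, keeping its mean over $u$ zero, and cut it off in a thin collar around $U$. Add a smooth $\alpha$ defined on the whole sphere. This leaves $\psi_4$ unchanged on $U$, and gives

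$$\Delta P^a=p^a+p'^a+G^{-1}(u_1-u_0)\langle|\alpha|^2k^a\rangle,$$

where the contribution $p'^a$ of the collar is arbitrarily small. The last term is future timelike for any $\alpha\ne0$. It can be made equal to any future timelike vector by rescaling $\alpha$ and Lorentz transforming it with conformal weight $-3/2$.

Together with the reversed Cauchy–Schwarz and triangle inequalities, this gives the following.

**Result 1.** *The vector $\Delta P^a-p^a$ is future causal or zero, and every future timelike value is compatible with the observations. Consequently*

$$t\cdot\Delta P\ge|p|,\qquad|\Delta P|\ge|p|,\qquad|P(u_0)|-|P(u_1)|\ge|p|.\tag{11}$$

*Here $t^a$ is any unit future timelike vector, and the last inequality assumes that $P^a(u_1)$ is future causal.*

In particular, $t^a$ may be the unknown four-velocity of the source. The three bounds are approached when $t^a$ and $P^a(u_1)$ are parallel to $p^a$ and $\Delta P^a\to p^a$.

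## IV. If the Whole Signal is Known

We now suppose that the source is ballistic and that $\psi_4$ is known on $U$ for all $u$. Let ${\cal C}(v,{\cal M})$ be the class of ballistic sources whose speeds are at most $v$ and for which the masses of $\mu_-$ and $\mu_+$ sum to at most ${\cal M}$. Here $0<v<1$. Every ballistic source lies in some such class.

### A. The Total Energy–Momentum

The news is arbitrary outside $U$, and the two terms of (6) are separately arbitrary there too. Their sum is not. To see this, let the polar angle be complex. We have

$${\rm Re}\,\hat n(\theta,\phi)=\cosh({\rm Im}\,\theta)\;\hat n({\rm Re}\,\theta,\phi),$$

so $|V\cdot k|\ge1-v\cosh({\rm Im}\,\theta)$ for every velocity which occurs. By (5) and (7), $F$ is holomorphic in $\theta$ in the strip $\cosh({\rm Im}\,\theta)<1/v$, and there

$$|F|\le{\cal M}\,\bigl(1-v\cosh({\rm Im}\,\theta)\bigr)^{-3}.$$

Let $\xi$ be any one of the four components of $k^a$, so that $|\xi|\le\cosh({\rm Im}\,\theta)$. The average of $\xi F$ over $\phi$ is periodic in $\theta$. It is also even, because $\hat n(-\theta,\phi)=\hat n(\theta,\phi+\pi)$. It is therefore a holomorphic function $f(z)$ of $z=\cos\theta$ in $D_v$, where

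$$D_b=\{\cos\theta:\ |{\rm Im}\,\theta|<\eta_b\},\qquad\cosh\eta_b=1/b.$$

This is the interior of the ellipse with foci $\pm1$ and semi-major axis $1/b$. Define

$$g(z)=\tfrac12\int_z^1f(z')\,dz'.\tag{12}$$

For real $z=\cos\theta$, this is $(4\pi)^{-1}$ times the integral of $\xi F$ over the cap of opening $\theta$. So $g$ is *measured* on the interval $I=[\cos\theta_0,1]$, while by (7) the corresponding component of the *total* loss is $\Delta P_\xi=g(-1)$.

Fix $b$ with $v<b<1$. Since $D_b$ is convex and $|1-z|\le2/b$ there,

$$|g|\le B={\cal M}\,b^{-2}(1-v/b)^{-3}\quad\hbox{on }D_b.\tag{13}$$

Let $\varphi_b$ be the conformal map of $D_b$ onto the unit disc with $\varphi_b(1)=0$ and $\varphi_b(-1)=q_b>0$. By symmetry it is real on the real axis. Expand $g=\sum_{j\ge1}g_j\varphi_b^{\,j}$. Cauchy's estimate gives $|g_j|\le B$, and evaluating at $z=-1$ gives

$$\boxed{\ \Delta P_\xi=\sum_{j=1}^\infty g_j\,q_b^{\,j}\ }\tag{14}$$

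The coefficient $g_j$ is a linear combination of the derivatives of $f$ at $z=1$ of order at most $j-1$. Since $1-z\sim\theta^2/2$, it depends only on the derivatives of $F$ at the pole of order at most $2j-2$. By (6), it is computed from the angular derivatives of $\psi_4$ of order at most $2j$, on the single generator of null infinity through the pole.

Any two ballistic sources lie in a common class, so we have proved the following.

**Result 2.** *For a ballistic source, the radiation field on an arbitrarily small patch, for all retarded times, determines the total radiated four-momentum. So do its angular derivatives on a single generator. The value is given by (14), for any $b<1$ exceeding the bound on the speeds.*

This is the main result of the paper. It replaces a lower bound on the patch's share of the energy by an equality for the whole energy–momentum. The conclusion of uniqueness requires no knowledge of $v$ or ${\cal M}$.

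### B. The Errors

Finitely many derivatives give finitely many terms of (14), with

$$\Bigl|\Delta P_\xi-\sum_{j=1}^Jg_jq_b^{\,j}\Bigr|\le\frac{B\,q_b^{\,J+1}}{1-q_b}.\tag{15}$$

For $\xi=1$, this is a sequence of lower bounds on the total energy which converges to the true value. For slow sources $D_b$ is nearly a disc of radius $1/b$, and $q_b\approx2b$.

Next consider imperfect data. Let two sources in ${\cal C}(v,{\cal M})$ have fluxes $F$ and $\tilde F$, and put

$$\epsilon=(4\pi)^{-1}\int_U|F-\tilde F|\,d{\cal S}.$$

Then $|g-\tilde g|\le\epsilon$ on $I$, and $|g-\tilde g|\le2B$ on $D_b$. Let $h_b$ be the harmonic function on $D_b\setminus I$ which equals $1$ on $I$ and $0$ on the ellipse, and put $\lambda_b=h_b(-1)\in(0,1)$. The maximum principle for the subharmonic function $\log|g-\tilde g|$ gives

$$|\Delta P_\xi-\Delta\tilde P_\xi|\le(2B)^{1-\lambda_b}\,\epsilon^{\lambda_b}.\tag{16}$$

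So any model in the class which fits $F$ on the patch has nearly the correct total loss, however wrong its waveform may be elsewhere.

### C. The Errors Cannot be Reduced

The numbers $q_b$ and $\lambda_b$ depend continuously on $b$, and $b$ may be taken arbitrarily close to $v$. We show that the limiting values $q_v$ and $\lambda_v$ cannot be bettered. The main step is to turn holomorphic functions into sources.

Consider a shell of matter of speed $v$, whose energy is distributed over directions with density $\rho$. That is, $d\mu=\gamma^{-1}\rho\,d{\cal S}/4\pi$, with $\gamma=(1-v^2)^{-1/2}$. Its mass aspect is the average of $\rho$ against the kernel $\gamma^{-4}(1-v\,\hat v\cdot\hat n)^{-3}$, which is positive and has unit mean. This operation multiplies the harmonics of degree $\ell$ by

$$a_\ell(v)=\frac1{2\gamma^4}\int_{-1}^1\frac{{\sf P}_\ell(t)\,dt}{(1-vt)^3}\ \ge\ \frac1{2\gamma^4}\int_{-1}^1\frac{{\sf P}_\ell(t)\,dt}{1-vt}=\frac{{\sf Q}_\ell(1/v)}{v\gamma^4}>0.\tag{17}$$

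Here ${\sf P}_\ell$ and ${\sf Q}_\ell$ are the Legendre functions. The inequality follows on expanding in $vt$, since $\int_{-1}^1t^j{\sf P}_\ell\,dt\ge0$ for every $j\ge0$.

We use two classical facts [13]. First, ${\sf Q}_\ell(1/v)^{1/\ell}\to e^{-\eta_v}$. Second, a function holomorphic in $D_b$ has Legendre coefficients $O(e^{-\ell\eta})$ for each $\eta<\eta_b$, with a constant controlled by its supremum.

Fix $b'<v$, so that $D_{b'}$ is larger than $D_v$. Let $\beta$ be holomorphic on $D_{b'}$ and real on the real axis, with $|\beta|\le1$. Write its derivative as $d\beta/dz=\sum\beta_\ell{\sf P}_\ell$. By Cauchy's estimate and the two facts just quoted,

$$\rho_\beta=\sum_\ell\frac{\beta_\ell}{a_\ell(v)}\,{\sf P}_\ell(\cos\theta)$$

converges uniformly, with a bound independent of $\beta$. Put $M={\cal M}/2$, and fix $\tau>0$ so that $|\tau\rho_\beta|\le M/4$ for all such $\beta$.

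We compare two sources, each beginning as a mass $M$ at rest. The first ends as a shell with $\rho=M/2$, and the second as a shell with $\rho=M/2+\tau\rho_\beta$. Both lie in ${\cal C}(v,{\cal M})$. Their fluxes are

$$F=M/2,\qquad\tilde F=M/2-\tau\,\frac{d\beta}{dz}(\cos\theta)\ge M/4,$$

and we realize both by (8). Their radiated energies differ by

$$|\Delta P^0-\Delta\tilde P^0|=\tfrac12\tau\,|\beta(1)-\beta(-1)|.\tag{18}$$

It remains to choose $\beta$.

For derivatives on one generator, take $\beta=\varphi_{b'}^{\,J+2}$. Then $\tilde F-F=O(\theta^{2J+2})$, so the two radiation fields agree at the pole through order $2J$. Yet the energies differ by $\frac12\tau q_{b'}^{\,J+2}$.

For data on the patch, we use the fact that $h_{b'}$ is the Green potential in $D_{b'}$ of a positive measure $\nu$ on $I$ (the Riesz decomposition [14]). Let $\kappa$ be its mass. Choose $K$ points $t_j\in I$ whose normalized counting measures tend weakly to $\nu/\kappa$ as $K\to\infty$, and put

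$$\beta=\prod_{j=1}^K\frac{\varphi_{b'}-\varphi_{b'}(t_j)}{1-\varphi_{b'}(t_j)\,\varphi_{b'}}.$$

Minus the logarithm of the modulus of each factor is a Green's function. Hence $-(\kappa/K)\log|\beta|\to h_{b'}$, uniformly on compact subsets of $D_{b'}\setminus I$.

Fix a small $\delta>0$, and put $\epsilon_K=e^{-K(1-2\delta)/\kappa}$. For large $K$ we have $|\beta|\le\epsilon_K$ on the curve $h_{b'}=1-\delta$, and so throughout the neighborhood of $I$ which it bounds. By Cauchy's estimates, $F-\tilde F$ and $\psi_4-\tilde\psi_4$ are then $O(\epsilon_K)$ on $U$, together with any fixed number of derivatives. On the other hand,

$$|\beta(-1)|\ge\epsilon_K^{\,(\lambda_{b'}+\delta)/(1-2\delta)}.$$

The exponent is less than one for small $\delta$, so this term dominates (18). Letting $\delta\to0$ and $b'\to v$, we obtain the following.

**Result 3.** *In the class ${\cal C}(v,{\cal M})$, the angular derivatives of $\psi_4$ through order $2J$ on one generator determine $\Delta P^a$ to within $O(q^J)$ for every $q>q_v$, and for no $q<q_v$. An error $\epsilon$ on the patch causes an error $O(\epsilon^\lambda)$ for every $\lambda<\lambda_v$. This fails for every $\lambda>\lambda_v$, even if $\epsilon$ also bounds any fixed number of derivatives of the error in $\psi_4$.*

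The bound on the speeds cannot simply be omitted. The kernel of a shell concentrates at a point as $v\to1$, so we can choose speeds $v_\ell$ with $a_\ell(v_\ell)\ge\frac12$. Let $F=\sum F_\ell$ be the harmonic expansion of any smooth real function, and put $C_\ell=\sup|F_\ell|$. At speed $v_\ell$, place an initial shell of density $2C_\ell+F_\ell/a_\ell(v_\ell)$ and a final shell of density $2C_\ell$. The densities are non-negative, the total energy is finite, and $m_--m_+=F$. Thus without compact support, (5) places no restriction on $F$.

## V. If the Source Begins and Ends as One Body

We now suppose that $\mu_\pm$ are point masses, with four-momenta $P_\pm^a$. This is the case of a merger, the initial binary counting as one bound system [3].

### A. A Solution in Closed Form

Let $\zeta=e^{i\phi}\tan(\theta/2)$, so that the line of sight is $\zeta=0$. We describe a future timelike $P^a$ by parameters $c>0$, $s>0$ and $w\in\mathbb C$:

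$$P^0-P^3=x=c/s^2,\qquad P^1-iP^2=-xw,\qquad P^0+P^3=x(|w|^2+s).\tag{19}$$

Then $|P|^2=x^2s$, and

$$(1+|\zeta|^2)\,P\cdot k=x\left(|1+w\zeta|^2+s|\zeta|^2\right).$$

The mass aspect is $|P|^4(P\cdot k)^{-3}$. Writing $[X]=X_--X_+$, we find from (7) that

$$\Phi\equiv(1+|\zeta|^2)^{-3}F=\Bigl[\,c\left(|1+w\zeta|^2+s|\zeta|^2\right)^{-3}\Bigr].\tag{20}$$

Let $\Phi_{jk}$ be the Taylor coefficient of $\zeta^j\bar\zeta^k$, and put $A_j=[cw^j]$. Expanding (20) gives

$$A_0=\Phi_{00},\quad A_1=-\Phi_{10}/3,\quad A_2=\Phi_{20}/6,\quad A_3=-\Phi_{30}/10,$$

$$\Phi_{11}=[c(9|w|^2-3s)],\qquad\Phi_{21}=[cw(12s-18|w|^2)].\tag{21}$$

These equations can be solved by Prony's method [15]. We have

$$A_0A_2-A_1^2=-c_-c_+(w_--w_+)^2.$$

If this is not zero, then $w_\pm$ are the two roots of the quadratic

$$\det\begin{pmatrix}1&w&w^2\\A_0&A_1&A_2\\A_1&A_2&A_3\end{pmatrix}=0,\tag{22}$$

because the last two rows are combinations of $(1,w_\pm,w_\pm^2)$. The moments $A_0,A_1$ then fix the weights $c_-$ and $-c_+$, whose signs tell us which root is the initial one. Finally, (21) gives $[cs]$ and $[csw]$, and hence $s_\pm$. So both $P_-^a$ and $P_+^a$ are determined.

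The exceptional case is $w_-=w_+=w$. It means that $P_-/x_--P_+/x_+$ is a multiple of $k$ at $\zeta=0$. In other words, in the initial rest frame the kick is zero or parallel to the line of sight. We first find $w$:

- If $A_0\ne0$, then $w=A_1/A_0$.
- If $A_0=0$ and $\Phi_{11}\ne0$, then $w=-\Phi_{21}/(4\Phi_{11})$.
- If both vanish, then $[c]=[cs]=0$, and $\Delta P^a=0$.

In the first two cases put $\zeta'=\zeta/(1+w\zeta)$, so that

$$|1+w\zeta|^6\,\Phi=\bigl[c\,(1+s|\zeta'|^2)^{-3}\bigr].$$

The derivatives through sixth order give $[cs^j]$ for $j\le3$. If $s_-\ne s_+$, the same procedure gives $c_\pm$ and $s_\pm$. Otherwise there is no kick. Then $s=[cs]/[c]$ and $[x]=[c]/s^2$, and (19) gives $\Delta P^a$.

Two derivatives are never enough. Add a common small constant $t$ to $c_-s_-$ and $c_+s_+$, keeping $c_\pm$ and $w_\pm$ fixed. This leaves $F$ unchanged through second order, while $\Delta P^0-\Delta P^3$ becomes $[c^3/(cs+t)^2]$. If there is any radiation, this rational function of $t$ is positive at $t=0$ and vanishes at infinity, so it is not constant. The perturbed states are joined by the data (9).

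**Result 4.** *With one body at each end, the derivatives of $F$ through sixth order in any one direction determine $\Delta P^a$. If there is a kick, they determine $P_-^a$ and $P_+^a$ separately, and third order suffices in all directions but two. For a radiating source, second order never determines $\Delta P^a$.*

For such sources, then, the frame defined by the Bondi four-momentum can be found from local radiative data.

### B. A Bound from One Number

The value of $F$ in a single direction already controls the total energy. We work in the initial rest frame. To pass to it from the laboratory, one multiplies $F$ by the Doppler factor $(V_-\cdot k)^3$.

Let $M=|P_-|$, and let $E$ be the total energy radiated in this frame. Since $\Delta P^a$ is future causal,

$$P_+\cdot k\le M,\qquad|P_+|^2=M^2-2ME+|\Delta P|^2\ge M(M-2E).$$

If $2E\le M$, it follows that

$$M-F=m_+=\frac{|P_+|^4}{(P_+\cdot k)^3}\ge\frac{(M-2E)^2}{M}.$$

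Solving for $E$ gives the first inequality of (23) below. If $2E>M$, that inequality is trivial, since $F<M$.

Equality is approached as $\Delta P^a$ tends through timelike vectors to $Ek^a$, with $2E<M$. All these transitions are realized by (9). The second inequality of (23) follows from $\sqrt{1-y}\le1-y/2$, and its two sides agree in the limit $M\to\infty$.

**Result 5.** *With one body at each end, the total radiated energy in the initial rest frame satisfies, for every line of sight,*

$$E\ \ge\ \frac M2\Bigl(1-\sqrt{1-F/M}\Bigr)\ \ge\ \frac F4=\frac1{4G}\int_{-\infty}^\infty\left(|N|^2+{\rm Re}\,\eth^2N\right)du.\tag{23}$$

*The first bound is sharp for each $M$, and the constant $1/4$ cannot be increased.*

Helfer's bound on $E$ is proportional to the solid angle observed, whereas (23) contains no such factor. Nor need the data be differentiated. For any smooth $W\ge0$ supported in $U$ with $\int W\,d{\cal S}=1$, averaging (23) and integrating by parts gives

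$$E\ge\frac1{4G}\int_{-\infty}^\infty\!\int_U\left(W|N|^2+{\rm Re}\,(N\,\eth^2W)\right)d{\cal S}\,du.$$

There is a similar bound if the single initial body breaks up. Let $M_+$ be the total final rest mass. Hölder's inequality applied to (5) gives

$$M_+\le m_+^{1/4}(P_+\cdot k)^{3/4}\le(M-F)^{1/4}M^{3/4}\le M-F/4.$$

So at least $F/4$ of rest mass has been converted to radiation and kinetic energy, whatever the speeds of the fragments.

### C. An Example

Consider a circular binary in the orbit-averaged quadrupole approximation, where there is no kick. Let $z$ be the cosine of the inclination. The flux and the memory are [16]

$$G^{-1}\int|N|^2du=\frac{5E}{16}(1+6z^2+z^4),\qquad-\int N\,du=\frac{GE}{48}(1-z^2)(17+z^2).$$

On an axisymmetric field $X$ of spin-weight $-2$ we have $\eth^2X=\frac12\partial_z^2\bigl((1-z^2)X\bigr)$. The second term of (6) is therefore

$$G^{-1}\int\eth^2N\,du=E-\frac{5E}{16}(1+6z^2+z^4).$$

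The isotropic estimate of the energy ranges from $5E/16$ to $5E/2$, according to the inclination. The memory term cancels this dependence, leaving $F=E$ in every direction.

These are results of principle. The memory term requires the variation of the signal across the wave-front, and detectors a distance $L$ apart subtend only an angle $L/r$ at the source. For astrophysical distances this is far beyond present measurements, and Result 3 shows that the resulting loss of accuracy is unavoidable in the general ballistic class.
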